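\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{enumitem}
\setlist{nosep}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\procdh}{\mathrm{procdh}}
\newcommand{\LA}{\mathrm{LA}}
\newcommand{\fSch}{\mathsf{fSch}^{\mathrm{fft}}}
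\newcommand{\Shv}{\mathsf{Shv}_{\procdh}}
\newcommand{\fc}[2]{\widehat{#1}_{|#2}}

\begin{document}
\title{A short proof of the bound on the pro-cdh homotopy dimension of formal schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kelly and Saito proved that the pro-cdh $\infty$-topos of a locally Noetherian formal scheme of Krull dimension $d$ has homotopy dimension at most $d$.
We give a short proof by showing, with an induction in the manner of Brown--Gersten and Voevodsky, that an $n$-connective sheaf has a section outside a closed subset of codimension greater than $n$.
The proof needs no Riemann--Zariski spaces, no platification, and no previously known bound on homotopy dimension.
\end{abstract}
\tableofcontents

\section*{Introduction}

The subject of this note is the pro-cdh topology on formal schemes, defined by Kelly and Saito in \cite{KS24}.
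Their earlier pro-cdh topology on schemes \cite{KS23} has homotopy dimension $\leq 2d$ over a Noetherian scheme of dimension $d$. That bound is too weak to account for the vanishing of $K$-theory in degrees below $-d$, proved in \cite{KST18}.
In \cite{KS24} the infinitely many thickenings of a closed subscheme are replaced by one object, the formal completion.

Let $S$ be a locally Noetherian formal scheme, and write $\fSch_S$ for the category of formal schemes formally of finite type over $S$.
Its pro-cdh topology is generated by the Nisnevich coverings and the families
\[ \{\fc \fX Z\to \fX,\ \fY\to \fX\}, \]
in which $Z\subset|\fX|$ is closed, $\fc\fX Z$ is the completion along $Z$, and $\fY\to\fX$ is proper, locally algebraizable and an isomorphism outside $Z$ (Definition \ref{def:procdh}).
The main theorem of \cite{KS24} concerns the $\infty$-topos of sheaves of spaces for this topology.

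\begin{theo}[{\cite[Th.~3.1]{KS24}}]\label{thm:KS}
If $\fX\in\fSch_S$ and $|\fX|$ has finite Krull dimension $d$, then $\Shv((\fSch_S)_{/\fX},\Spc)$ has homotopy dimension $\leq d$. That is, each of its $d$-connective objects has a global section.
\end{theo}

The proof in \cite{KS24} is modelled on \cite{EHIK} and \cite{KS23}.
It builds a Nisnevich--Riemann--Zariski site from the modifications of $\fX$, and uses Raynaud--Gruson platification to show that the functor from this site to the pro-cdh site is cocontinuous.
It then applies two theorems of Clausen and Mathew \cite{CM21}, on the homotopy dimension of Nisnevich topoi and of limits of topoi, and ends with an induction on $d$.

Our aim is to show that all of this can be avoided by proving a more precise statement, in which $d$ does not occur.
The \emph{height} of a point of $\fX$ is the codimension of its closure in the space $|\fX|$.

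\begin{theo}[Theorem \ref{thm:main}]\label{thm:intro}
Let $F\in\Shv(\fSch_S,\Spc)$ be $n$-connective. Then every $\fX\in\fSch_S$ has an open subset $\fU$ which contains all points of height $\leq n$ and satisfies $F(\fU)\neq\varnothing$.
\end{theo}

Theorem \ref{thm:KS} is the case $S=\fX$, $n=d$.
The proof is an induction on $n$. The paths between two sections of $F$ form an $(n-1)$-connective sheaf, so two sections agree outside codimension $n$ wherever both are defined. For each of the two kinds of generating coverings, this allows us to glue outside codimension $n+1$.

The method is that of Brown and Gersten \cite{BG73}, in the form given to it by Voevodsky \cite[Th.~2.27, Th.~3.2]{Voe10a}.
In particular, Lemmas \ref{lem:Nis} and \ref{lem:FAB} adapt his proof that the Nisnevich and cdh cd-structures on Noetherian schemes are bounded \cite[\S2]{Voe10b}.
The obstacle for formal schemes is that a blowup can raise the dimension.
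For example, $\Spf(k[t][[x_1,\dots,x_r]])$ has dimension one, while its blowup at the origin is supported on the union of a line and $\mathbb{P}^r_k$.
We discard such extra components by completing along the remaining ones.
This device, and the lemma of Ayoub which justifies it, are already in \cite[Lem.~2.8, Rem.~3.4, Lem.~3.5]{KS24}.
What is new here is the observation that they suffice to run Voevodsky's induction directly on the pro-cdh site.

No result of \cite{KS24} is assumed; the few that we share with it are proved below.
Besides the foundations of formal schemes and $\infty$-topoi, the only input is the dimension inequality of commutative algebra.

\section{Preliminaries on formal schemes}

All formal schemes are locally Noetherian. They need not be quasi-compact or separated.
We write $|\fX|$ for the underlying space of $\fX$, and $\fX_\red$ for the reduced scheme cut out by the largest ideal of definition \cite[10.5.4]{EGAI}.
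A closed subset of $|\fX|$ is regarded as a reduced subscheme of $\fX_\red$ when a scheme structure is needed.

A morphism $\fX\to S$ is \emph{formally of finite type} if $\fX_\red\to S_\red$ is of finite type; see \cite[Prop.~1.7]{AJP} for the equivalent description by power series.
The category $\fSch_S$ of such $\fX$ has finite limits, and its slice over $\fX$ is $\fSch_\fX$.
It is closed under passing to open subsets and to completions along closed subsets.

\subsection{Completions}

Let $Z\subset|\fX|$ be closed. The completion $\fc\fX Z$ has underlying space $Z$. If $\fX=\Spf(A)$ and $Z$ is defined by an open ideal $J$, then $\fc\fX Z=\Spf(\varprojlim_m A/J^m)$.

\begin{lemm}\label{lem:completion}
The map $\fc\fX Z\to\fX$ is a monomorphism, and a morphism $g:\fY\to\fX$ factors through it if and only if $g(|\fY|)\subset Z$.
Consequently $\fc\fX Z\times_\fX\fY=\fc\fY{g^{-1}(Z)}$ for every $g$.
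\end{lemm}
\begin{proof}
Unique factorizations glue, so we may assume that $g$ comes from a continuous map $A\to B$.
The condition $g(|\fY|)\subset Z$ says that $J$ maps into the largest ideal of definition of $B$.
This holds exactly when $A\to B$ is continuous for the $J$-adic topology, and then it has a unique continuous extension to $\varprojlim_m A/J^m$.
\end{proof}

\subsection{\'Etale morphisms and blowups}\label{sec:blowup}

A morphism is \emph{\'etale} (resp.\ \emph{proper}) if it is adic and its reduction modulo every ideal of definition of the target is \'etale (resp.\ proper).
By reduction to schemes, the diagonal of an \'etale morphism is an open immersion, the diagonal of a proper morphism is proper, and a proper morphism is closed on underlying spaces.

A coherent open ideal $\cJ\subset\cO_\fX$ has a \emph{blowup}, which is proper over $\fX$ \cite[\S3.1]{Ab10}.
Over an affine open $\Spf(A)$ on which $\cJ$ is given by $J\subset A$, it is the base change to $\Spf(A)$ of the blowup of $J$ in $\Spec(A)$.
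It is therefore covered by the charts
\[ \Spec(A[J/a])\times_{\Spec(A)}\Spf(A), \]
where $a$ runs through any set of generators of $J$. Recall that $J\cdot A[J/a]=a\cdot A[J/a]$.

\subsection{Heights}

\begin{defi}\label{def:dense}
For a closed subset $Z\subset|\fX|$ and $x\in Z$, put $\hgt_Z(x)=\dim\cO_{Z,x}$. This is the largest length of a chain of generizations of $x$ in $Z$.
When $Z=|\fX|$ we write $\hgt_\fX(x)$ and call it the \emph{height} of $x$.
An open subset of $\fX$ is \emph{$n$-dense} if it contains every point of height $\leq n$.
\end{defi}

Up to a shift of index, this is the standard density structure of \cite[\S2]{Voe10b} on $\fX_\red$.
Note that the height function of $\fc\fX Z$ is $\hgt_Z$, and that $\hgt_Z\leq\hgt_\fX$ on $Z$. We use three more elementary facts.
\begin{enumerate}
\item[(h1)] The height increases strictly under proper specialization.
\item[(h2)] \'Etale morphisms preserve heights, since on reductions they are flat with zero-dimensional fibres. In particular, an $n$-dense open of an $n$-dense open is $n$-dense.
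\item[(h3)] If $C\subset|\fX|$ is locally closed, every point of $\overline C$ is a specialization of a point of $C$. Indeed, locally on $\fX$, the set $C$ has finitely many irreducible components, each with a generic point.
\end{enumerate}

\begin{lemm}\label{lem:height}
Let $f:\fY\to\fX$ be proper and an isomorphism outside a closed subset $Z\subset|\fX|$. Put
\begin{equation}\label{eq:WE}
W=\overline{|\fY|\setminus f^{-1}(Z)},\qquad E=W\cap f^{-1}(Z).
\end{equation}
Then $\hgt_E(y)<\hgt_W(y)$ for $y\in E$, and $\hgt_W(y)\leq\hgt_\fX(f(y))$ for $y\in W$.
\end{lemm}
\begin{proof}
By (h3), no generic point of $W$ lies over $Z$. So every chain of generizations in $E$ can be prolonged in $W$, which gives the first inequality.

For the second, choose an irreducible component $W_1$ of $W$ through $y$ with $\hgt_{W_1}(y)=\hgt_W(y)$, and put $X_1=f(W_1)$.
As $f$ is an isomorphism near the generic point of $W_1$, the map $W_1\to X_1$ is a birational morphism of finite type between integral schemes.
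Now let $A\subset B$ be domains with the same fraction field, with $A$ Noetherian and $B$ of finite type over $A$. The dimension inequality \cite[Th.~15.5]{Mat} gives $\hgt(\mathfrak q)\leq\hgt(\mathfrak q\cap A)$ for every prime $\mathfrak q\subset B$.
Hence $\hgt_{W_1}(y)\leq\hgt_{X_1}(f(y))\leq\hgt_\fX(f(y))$.
\end{proof}

\section{The pro-cdh topology}

We recall the definition of the topology and prove the two excision properties that will be used.

\subsection{Coverings}

\begin{defi}[{\cite[Def.~2.1]{KS24}}]\label{def:LA}
For a closed subset $Z\subset|\fX|$, the class $\LA(\fX,Z)$ consists of the morphisms $f:\fY\to\fX$ with the following properties.
\begin{enumerate}
\item[(i)] $f$ is proper.
\item[(ii)] $f$ is an isomorphism outside $Z$.
\item[(iii)] $\fX$ is covered by affine opens $\Spf(A)$ over which $f$ is the base change of a proper morphism of schemes $g:Y\to\Spec(A)$, where $g$ is an isomorphism outside a closed subset $T\subset\Spec(A)$ with $T\cap|\Spf(A)|\subset Z$.
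\end{enumerate}
\end{defi}

For instance, by its local description, the blowup of a coherent open ideal $\cJ$ belongs to $\LA(\fX,V(\cJ))$.

\begin{lemm}[{cf.\ \cite[Lem.~2.3]{KS24}}]\label{lem:LA}
Suppose that $f:\fY\to\fX$ belongs to $\LA(\fX,Z)$.
\begin{enumerate}
\item[(1)] The base change of $f$ along any $h:\fX'\to\fX$ belongs to $\LA(\fX',h^{-1}(Z))$.
\item[(2)] Let $q:\fR=\fY\times_\fX\fY\to\fX$ be the projection. The diagonal $\fY\to\fR$ belongs to $\LA(\fR,q^{-1}(Z))$.
\end{enumerate}
\end{lemm}
\begin{proof}
In both cases (i) and (ii) are clear. Let $A,g,T$ be as in (iii).
For (1), take an affine open $\Spf(A')\subset\fX'$ mapping to $\Spf(A)$, and pull back $g$ and $T$ to $\Spec(A')$.

For (2), note that $q^{-1}(\Spf(A))$ is covered by the opens $\Spf(\widehat B)$, where $\Spec(B)$ is an affine open of $Y\times_AY$ and $\widehat B$ is the completion of $B$ for an ideal of definition of $A$.
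The diagonal $Y\to Y\times_AY$ is proper and is an isomorphism outside the preimage of $T$.
Its base change to $\Spec(\widehat B)$ is the morphism required in (iii).
\end{proof}

\begin{defi}[{\cite[Def.~2.4]{KS24}}]\label{def:procdh}
The \emph{pro-cdh topology} is the coarsest topology on $\fSch_S$ for which the following families are coverings.
\begin{enumerate}[leftmargin=3.5em]
\item[(Nis)] Finite families of \'etale morphisms $\{\fV_i\to\fX\}$ such that each point of $\fX$ lifts to a point of some $\fV_i$ with the same residue field.
\item[(FAB)] Families $\{\fc\fX Z\to\fX,\ f:\fY\to\fX\}$ with $f\in\LA(\fX,Z)$.
\end{enumerate}
\end{defi}

In \cite{KS24} a family (FAB) is written as a single morphism from a disjoint union. In the presence of (Nis) this gives the same topology.
Both kinds of families are stable under base change; for (FAB) this follows from Lemmas \ref{lem:completion} and \ref{lem:LA}(1).

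The next lemma, together with the idea of blowing up the intersection, is due to Ayoub \cite[Lem.~2.8]{KS24}.

\begin{lemm}\label{lem:closed}
If $|\fX|$ is the union of closed subsets $Z_1$ and $Z_2$, then $\fc\fX{Z_1}$ and $\fc\fX{Z_2}$ form a pro-cdh covering of $\fX$.
\end{lemm}
\begin{proof}
Let $\cJ_i$ be the ideal of $Z_i$, and let $\fY\to\fX$ be the blowup of $\cJ_1+\cJ_2$.
It is covered by charts on which $(\cJ_1+\cJ_2)\cO_\fY$ is generated by a single local section $a$ of $\cJ_1$ or of $\cJ_2$.
Suppose that $a$ comes from $\cJ_1$. At a point of the chart lying over $Z_1$ the function $a$ vanishes, hence so does $\cJ_2$, and the point lies over $Z_2$.
Since $|\fX|=Z_1\cup Z_2$, the whole chart lies over $Z_2$. Symmetrically, the other charts lie over $Z_1$.

Thus $\fY$ is a union of two opens $\fV_1,\fV_2$ with $\fV_i$ lying over $Z_i$.
The objects $\fc\fX{Z_1\cap Z_2}$, $\fV_1$, $\fV_2$ cover $\fX$, and by Lemma \ref{lem:completion} each maps to $\fc\fX{Z_1}$ or $\fc\fX{Z_2}$ over $\fX$.
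\end{proof}

\subsection{Excision}

Let $\Shv(\fSch_S,\Spc)$ be the $\infty$-topos of pro-cdh sheaves of spaces; it is not hypercompleted.
We use the same letter for a formal scheme and for its associated sheaf.
Passing to the associated sheaf preserves finite limits, produces $0$-truncated objects, and turns a covering $\{\fY_i\to\fX\}$ into an effective epimorphism $\coprod_i\fY_i\to\fX$.

The following criterion is Voevodsky's regularity condition \cite[Def.~2.10]{Voe10a}; compare \cite[Th.~3.2.5]{AHW17}.

\begin{lemm}\label{lem:pushout}
Let $A\to X\leftarrow Y$ be morphisms of $0$-truncated objects in an $\infty$-topos, with $A\to X$ a monomorphism. Put $R=Y\times_XY$, and write $Y_A$, $R_A$ for the base changes to $A$. Assume that
\begin{enumerate}
\item[(a)] $A\sqcup Y\to X$ is an effective epimorphism, and
\item[(b)] $R_A\sqcup Y\to R$ is an effective epimorphism, where $Y\to R$ is the diagonal.
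\end{enumerate}
Then $X$ is the pushout of $A\leftarrow Y_A\to Y$.
\end{lemm}
\begin{proof}
Let $Q$ be the square formed by $Y_A,Y,A,X$.
Colimits are universal, and base change along an effective epimorphism detects equivalences \cite[Th.~6.1.0.6, Lem.~6.2.3.16]{HTT}.
So by (a) it is enough to show that $Q\times_XA$ and $Q\times_XY$ are cocartesian.
In $Q\times_XA$ two parallel arrows are equivalences, so it is cocartesian.
If $Y\to X$ is a monomorphism, the same applies to $Q\times_XY$, and the lemma follows in this case from (a) alone.

In general, $Q\times_XY$ is the right square of
\[\xymatrix{
Y_A\ar[r]\ar[d] & R_A\ar[r]\ar[d] & Y_A\ar[d]\\
Y\ar[r]^-{\Delta} & R\ar[r]^-{\mathrm{pr}_2} & Y.}\]
The left square is a cartesian square of monomorphisms, so it is cocartesian by (b) and the case just treated.
The outer rectangle is cocartesian because its horizontal arrows are identities. Hence the right square is cocartesian.
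\end{proof}

\begin{prop}\label{prop:excision}
Let $F\in\Shv(\fSch_S,\Spc)$ and $\fX\in\fSch_S$.
\begin{enumerate}
\item[(1)] Let $\fU\subset\fX$ be open with complement $T$, and let $p:\fV\to\fX$ be an \'etale morphism in $\fSch_S$ such that $\fV\times_\fX T\to T$ is an isomorphism. Then
\[ F(\fX)\simeq F(\fU)\times_{F(p^{-1}(\fU))}F(\fV). \]
\item[(2)] Let $f:\fY\to\fX$ belong to $\LA(\fX,Z)$, and define $W$ and $E$ by \eqref{eq:WE}. Then
\[ F(\fX)\simeq F(\fc\fX Z)\times_{F(\fc\fY E)}F(\fc\fY W). \]
\end{enumerate}
\end{prop}
\begin{proof}
(1) Apply Lemma \ref{lem:pushout} to $\fU\to\fX\leftarrow\fV$. These two maps form a Nisnevich covering, which gives (a).
The diagonal of $p$ is an open immersion whose image contains all points over $T$, which gives (b).

(2) Apply Lemma \ref{lem:pushout} to $\fc\fX Z\to\fX\leftarrow\fc\fY W$, whose fibre product is $\fc\fY E$ by Lemma \ref{lem:completion}.
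Since $|\fY|=f^{-1}(Z)\cup W$, (FAB) and Lemma \ref{lem:closed} show that $\fc\fX Z$, $\fc\fY{f^{-1}(Z)}$ and $\fc\fY W$ cover $\fX$. The second of these maps to the first, so (a) holds.
In the notation of Lemma \ref{lem:LA}(2), the diagonal $\fY\to\fR$ and $\fc\fR{q^{-1}(Z)}=\fc\fX Z\times_\fX\fR$ cover $\fR$.
Pull this covering back to $\fc\fY W\times_\fX\fc\fY W$. As $\fc\fY W\to\fY$ is a monomorphism, the diagonal of $\fY$ pulls back to that of $\fc\fY W$, and we obtain (b).
\end{proof}

The empty family covers $\varnothing$, so $F(\varnothing)$ is contractible. By (1), $F$ therefore takes finite disjoint unions to products.

\section{Homotopy dimension}

This section proves Theorem \ref{thm:intro}, which we restate using Definition \ref{def:dense}.

\begin{theo}\label{thm:main}
Let $S$ be a locally Noetherian formal scheme, let $n\geq-1$, and let $F\in\Shv(\fSch_S,\Spc)$ be $n$-connective.
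Then $F$ has a section over some $n$-dense open of each $\fX\in\fSch_S$.
\end{theo}

We use the following facts on connectivity \cite[Prop.~6.5.1.16, Prop.~6.5.1.18]{HTT}.
Every morphism is $(-1)$-connective. For $n\geq0$, an object $F$ is $n$-connective if and only if $F\to *$ is an effective epimorphism and $F\to F\times F$ is $(n-1)$-connective. Such an $F$ is also $(n-1)$-connective. Connectivity of morphisms is preserved by base change.

We argue by induction on $n$, for all $S$ and $F$ at once. For $n=-1$ the empty open will do.
From now on let $n\geq0$, assume the theorem for $n-1$, and fix $S$ and an $n$-connective $F$. For every $\fB\in\fSch_S$ we then know:
\begin{enumerate}[leftmargin=3em]
\item[(I1)] $F$ has a section over an $(n-1)$-dense open of $\fB$.
\item[(I2)] Any two sections $a,b\in F(\fB)$ become homotopic outside a closed subset of $|\fB|$ all of whose points have height $\geq n$.
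\end{enumerate}
To get (I2), apply the induction hypothesis with base $\fB$ to the sheaf of paths from $a$ to $b$. This is the base change of $F\to F\times F$ along $(a,b):\fB\to F\times F$, so it is an $(n-1)$-connective object of $\Shv(\fSch_S,\Spc)_{/\fB}\simeq\Shv(\fSch_\fB,\Spc)$.

Call $\fX\in\fSch_S$ \emph{good} if $F$ has a section over an $n$-dense open of $\fX$. We must show that every object is good.

\subsection{Nisnevich coverings}

\begin{lemm}\label{lem:Nis}
If $\{\fV_i\to\fX\}$ is a family (Nis) and every $\fV_i$ is good, then $\fX$ is good.
\end{lemm}
\begin{proof}
The disjoint union $\fV=\coprod_i\fV_i$ is good. Let $p:\fV\to\fX$ be the projection.
By (I1) there are an $(n-1)$-dense open $\fU\subset\fX$ and a section $a\in F(\fU)$.
Let $T$ be the complement of $\fU$, and put
\[ \Sigma=\{x\in T\mid \hgt_\fX(x)=n\}. \]
All points of $T$ have height $\geq n$ in $\fX$, so by (h1) the elements of $\Sigma$ are generic points of $T$.
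For each $x\in\Sigma$ choose a point $v_x\in\fV$ over $x$ with the same residue field. It has height $n$ by (h2).
We now shrink $\fV$ three times, always keeping all the points $v_x$.

First, since $\fV$ is good, we may assume that there is a section $b\in F(\fV)$.

Second, by (I2) the restrictions of $a$ and $b$ to $p^{-1}(\fU)$ are homotopic outside a closed subset $C$ of $p^{-1}(\fU)$ whose points have height $\geq n$.
Let $\overline C$ be its closure in $\fV$. By (h3) and (h1), the points of $\overline C$ lying over $T$ have height $>n$. So no $v_x$ belongs to $\overline C$.
After removing $\overline C$ from $\fV$, the sections $a$ and $b$ are homotopic on $p^{-1}(\fU)$.

Third, consider the \'etale morphism of schemes $V_T=\fV\times_\fX T\to T$.
For $x\in\Sigma$ the local ring $\cO_{T,x}$ is the residue field of $x$, so $v_x$ spreads out to a section over an open neighbourhood $T_x$ of $x$ in $T$.
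Choose $T_x$ so that it meets only one irreducible component of $T$.
The $T_x$ are then pairwise disjoint, and we get a section $\sigma:T'\to V_T$ over their union $T'$.
A section of an \'etale morphism is an open immersion. Thus $V_T\setminus\sigma(T')$ is closed in $\fV$, and we remove it.

Let $\fX'\subset\fX$ be the open complement of $T\setminus T'$. It contains $\fU$ and $\Sigma$, so it is $n$-dense.
Now $p$ maps $\fV$ into $\fX'$, and $\fV\times_{\fX'}T'\to T'$ is an isomorphism.
By Proposition \ref{prop:excision}(1), the sections $a$ and $b$ glue to a section over $\fX'$.
\end{proof}

\subsection{Formal abstract blowups}

\begin{lemm}\label{lem:FAB}
Let $f:\fY\to\fX$ belong to $\LA(\fX,Z)$, and define $W$ and $E$ by \eqref{eq:WE}. If $\fc\fX Z$ and $\fc\fY W$ are good, then $\fX$ is good.
\end{lemm}
\begin{proof}
The formation of $W$ and $E$ commutes with restriction to opens of $\fX$. So by (h2) we are free to replace $\fX$ by an $n$-dense open, and $\fY$ by its preimage.

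By assumption there are closed subsets $C_1\subset Z$ and $C_2\subset W$, with $\hgt_Z>n$ on $C_1$ and $\hgt_W>n$ on $C_2$, and sections
\[ a\in F(\fc\fX Z\setminus C_1),\qquad b\in F(\fc\fY W\setminus C_2). \]
The set $C_1\cup f(C_2)$ is closed because $f$ is proper. Its points have height $>n$ in $\fX$, by the inequality $\hgt_Z\leq\hgt_\fX$ and Lemma \ref{lem:height}.
After removing it from $\fX$, we have $a\in F(\fc\fX Z)$ and $b\in F(\fc\fY W)$.

By (I2), the restrictions of $a$ and $b$ to $\fc\fY E$ are homotopic outside a closed subset $C_3\subset E$ on which $\hgt_E\geq n$.
For $y\in C_3$, Lemma \ref{lem:height} gives
\[ n\leq\hgt_E(y)<\hgt_W(y)\leq\hgt_\fX(f(y)). \]
We may therefore remove the closed set $f(C_3)$ from $\fX$ as well.
Then $a$ and $b$ are homotopic on all of $\fc\fY E$, and they glue to a section over $\fX$ by Proposition \ref{prop:excision}(2).
\end{proof}

\subsection{The bound on homotopy dimension}

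\begin{proof}[Proof of Theorem \ref{thm:main}]
Define a subpresheaf $G$ of the final presheaf on $\fSch_S$ by
\[ G(\fX)=\begin{cases} * & \text{if $\fX'$ is good for every morphism $\fX'\to\fX$ in $\fSch_S$,}\\ \varnothing & \text{otherwise.}\end{cases} \]
We claim that $G$ is a sheaf.
When a topology is generated by a class of families stable under base change, it suffices to check the sheaf condition on those families \cite[II, Cor.~2.3]{SGA4}.
So take a family (Nis) or (FAB) over $\fX$ such that $G$ is nonempty on all its members. We must show that $G(\fX)=*$.

Let $\fX'\to\fX$ be any morphism. The base change of our family to $\fX'$ is a family of the same kind, and every object mapping to one of its members is good.
In the case (Nis), Lemma \ref{lem:Nis} shows that $\fX'$ is good.
In the case (FAB), write the new family as $\{\fc{\fX'}{Z'}\to\fX',\ \fY'\to\fX'\}$. Then $\fc{\fX'}{Z'}$ and all completions of $\fY'$ are good, so $\fX'$ is good by Lemma \ref{lem:FAB}. This proves the claim.

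If $F(\fX)\neq\varnothing$, then $F(\fX')\neq\varnothing$ for every $\fX'\to\fX$, and so $G(\fX)=*$.
Thus the effective epimorphism $F\to *$ factors through the subsheaf $G\subset *$. This forces $G=*$, so every object is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KS}]
The site $(\fSch_S)_{/\fX}$ is $\fSch_\fX$, and the only $d$-dense open of $\fX$ is $\fX$ itself. Apply Theorem \ref{thm:main} with base $\fX$ and $n=d$.
\end{proof}

\begin{rema}
Theorem \ref{thm:main} also holds for two variants of the topology.
\begin{enumerate}
\item[(1)] Condition (iii) of Definition \ref{def:LA} may be dropped. Beyond (i) and (ii), we used only that the classes $\LA(\fX,Z)$ contain the blowups and satisfy Lemma \ref{lem:LA}.
\item[(2)] Infinite families may be allowed in (Nis), which matters only when $S$ is not quasi-compact. In Lemma \ref{lem:Nis} one shrinks the $\fV_i$ exactly as before, and glues by applying Lemma \ref{lem:pushout} with $Y$ the coproduct of their associated sheaves.
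\end{enumerate}
\end{rema}

We end with the cohomological bound through which Theorem \ref{thm:KS} enters the proof of Weibel's vanishing in \cite[\S5]{KS24}.

\begin{coro}
Let $M$ be a pro-cdh sheaf of abelian groups on $\fSch_\fX$, and let $m\geq1$.
Every class in $H^m_{\procdh}(\fX,M)$ vanishes on some $(m-1)$-dense open of $\fX$.
In particular, $H^m_{\procdh}(\fX,M)=0$ for $m>\dim|\fX|$.
\end{coro}
\begin{proof}
A class is a map $\fX\to K(M,m)$. Its nullhomotopies form the sheaf $\fX\times_{K(M,m)}*$, which is $(m-1)$-connective because $*\to K(M,m)$ is. Apply Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{AHW17}

\bibitem[Ab10]{Ab10} A. Abbes, \emph{\'El\'ements de g\'eom\'etrie rigide, Volume I}, Progr. Math. 286, Birkh\"auser, 2010.

\bibitem[AJP07]{AJP} L. Alonso Tarr\'io, A. Jerem\'ias L\'opez and M. P\'erez Rodr\'iguez, \emph{Infinitesimal lifting and Jacobi criterion for smoothness on formal schemes}, Comm. Algebra 35 (2007), 1341--1367.

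\bibitem[AHW17]{AHW17} A. Asok, M. Hoyois and M. Wendt, \emph{Affine representability results in $\mathbb{A}^1$-homotopy theory I: vector bundles}, Duke Math. J. 166 (2017), 1923--1953.

\bibitem[BG73]{BG73} K. S. Brown and S. M. Gersten, \emph{Algebraic $K$-theory as generalized sheaf cohomology}, in Algebraic $K$-theory I, Lecture Notes in Math. 341, Springer, 1973, 266--292.

\bibitem[CM21]{CM21} D. Clausen and A. Mathew, \emph{Hyperdescent and \'etale $K$-theory}, Invent. Math. 225 (2021), 981--1076.

\bibitem[EGAI]{EGAI} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique I}, Publ. Math. IH\'ES 4 (1960).

\bibitem[EHIK]{EHIK} E. Elmanto, M. Hoyois, R. Iwasa and S. Kelly, \emph{Cdh descent, cdarc descent, and Milnor excision}, Math. Ann. 379 (2021), 1011--1045.

\bibitem[HTT]{HTT} J. Lurie, \emph{Higher Topos Theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

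\bibitem[KS23]{KS23} S. Kelly and S. Saito, \emph{A procdh topology}, arXiv:2401.02699.

\bibitem[KS24]{KS24} S. Kelly and S. Saito, \emph{A pro-cdh topology on formal schemes}, arXiv:2409.14295.

\bibitem[KST18]{KST18} M. Kerz, F. Strunk and G. Tamme, \emph{Algebraic $K$-theory and descent for blow-ups}, Invent. Math. 211 (2018), 523--577.

\bibitem[Mat86]{Mat} H. Matsumura, \emph{Commutative Ring Theory}, Cambridge Stud. Adv. Math. 8, Cambridge University Press, 1986.

\bibitem[SGA4]{SGA4} M. Artin, A. Grothendieck and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas, Tome 1}, Lecture Notes in Math. 269, Springer, 1972.

\bibitem[Voe10a]{Voe10a} V. Voevodsky, \emph{Homotopy theory of simplicial sheaves in completely decomposable topologies}, J. Pure Appl. Algebra 214 (2010), 1384--1398.

\bibitem[Voe10b]{Voe10b} V. Voevodsky, \emph{Unstable motivic homotopy categories in Nisnevich and cdh-topologies}, J. Pure Appl. Algebra 214 (2010), 1399--1406.

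\end{thebibliography}

\end{document}
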